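# Supersingular reduction of CM elliptic curves beyond the cubic moment, and the order of the U(p)-congruences

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $p\ge5$ is prime and $-D$ is a fundamental discriminant, with character $\chi$, class number $h_D$ and Hilbert class polynomial $H_D$. We assume $\chi(p)\ne1$. We write $e(x)=e^{2\pi ix}$, and $X\preccurlyeq Y$ means $|X|\ll_\varepsilon D^\varepsilon Y$.

For a supersingular invariant $s\in\mathbb F_{p^2}$ put $w_s=\frac12|\mathrm{Aut}\,E_s|\in\{1,2,3\}$ and
$$\mu(s)=w_s\cdot\mathrm{ord}_{x=s}(H_D\bmod p),\qquad \bar\mu=\frac{12h_D}{p-1}.$$

### Previous results

Elkies, Ono and Yang [EOY] proved two theorems for fixed $p$ and $D\to\infty$.

* Every $\mu(s)$ tends to infinity (see also Michel [Mi]).
* Eventually $H_D(j)|U(p)$ is congruent modulo $p$ to a polynomial in $j$.

Guerzhoy [Gue] later gave a necessary and sufficient condition for such congruences modulo $p$.

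For inert $p$, Liu, Masri and Young [LMY] proved $\mu(s)\sim\bar\mu$ for $D\ge p^{18+\varepsilon}$. The best range I know of is $D\ge p^{12+\varepsilon}$, which Petrow and Young [PY, §1.2] obtained from their cubic moment. Their theorem also gives the range $D\ge p^{10+\varepsilon}$ for ramified $p$, and $D\ge p^{6+\varepsilon}$ for almost all $s$ when $p$ is inert (see §2).

### New results

**Theorem 1.**

(i) If $p\mid D$ and $D\ge p^9$, then for every $s$
$$\mu(s)/\bar\mu-1\preccurlyeq (p^9/D)^{1/24}.$$

(ii) If $p$ is inert, $D\ge p$ and $q\mid D$, then for every $s$
$$|\mu(s)/\bar\mu-1|^2\preccurlyeq \frac{p^2q}{\sqrt D}+\min\Big\{\frac p{\sqrt q},\ \Big(\frac{p^{12}}{qD}\Big)^{1/10}+\Big(\frac{p^{14}}{q^3D}\Big)^{1/12}\Big\}.$$

(iii) If $p$ is inert and $D\ge p^2$, then
$$\frac1p\sum_s|\mu(s)/\bar\mu-1|^2\preccurlyeq (p^{46}/D^{11})^{1/96}.$$

In particular, in the ramified case $\prod_s(x-s)^t$ divides $H_D \bmod p$ once $D\gg_\varepsilon p^{9+\varepsilon}+(pt)^{2+\varepsilon}$. The table lists exponents $a$ for which $D\ge p^{a+\varepsilon}$ gives equidistribution with a power saving.

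| Case | From [PY] | Here |
|---|---|---|
| ramified, every $s$ | $10$ | $9$ |
| inert, almost all $s$ | $6$ | $46/11$ |
| inert, every $s$, $D$ has a divisor of size $p^\beta$, $\frac23<\beta\le2$ | $12$ | $\max(12-\beta,14-3\beta)$ |
| the same, $2<\beta<4$ | $12$ | $4+2\beta$ |

I do not lower the exponent $12$ for all inert pairs. For example, it remains $12$ when $D$ is prime.

The second theorem strengthens the congruence of [EOY] in both the inert and the ramified case. Let $\nu$ be the supremum of the integers $k$ such that
$$H_D(j)|U(p)\equiv G(j)\pmod{p^k}\quad\text{for some }G\in\mathbb Z[x].$$
Put $\kappa=p/(p+1)$ if $p$ is inert and $\kappa=1/2$ if $p$ is ramified.

**Theorem 2.** We have $\nu\ge\lfloor\kappa\min_s\mu(s)\rfloor$. If $s\ne0,1728$ and $\mu(s)\ge1$, then $\nu\le\kappa\mu(s)+O(p^2\log^2D)$. Hence, uniformly for $p\ge13$ as $D\to\infty$,
$$\nu\sim\frac{12p\,h_D}{p^2-1}\quad(p\text{ inert},\ D\ge p^{12+\varepsilon}),\qquad \nu\sim\frac{6h_D}{p-1}\quad(p\mid D,\ D\ge p^{9+\varepsilon}).$$

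For comparison, [EOY] proves $\nu\ge1$ for large $D$.

The analytic input is a new first moment bound. Let $\mathcal B$ be the set of weight 2 newforms $f=\sum a_f(l)e(lz)$ of level $p$, and put
$$\mathcal M=\sum_{f\in\mathcal B}L(\tfrac12,f\otimes\chi).$$

**Theorem 3.** Let $p\le D=qn$ with $(n,2p)=1$, and put $r=p/(p,D)$. Then
$$\mathcal M\preccurlyeq rq+\min\big\{n^{1/2},\ r^{1/5}q^{3/10}n^{2/5}+(rq)^{1/6}n^{5/12}\big\}.$$

The proof uses Iwaniec's idea of averaging over an auxiliary level [Iw], made uniform in the level by Waibel [Wa]. We apply it to modular symbols, where it becomes a dilation argument like that of Venkatesh [Ve]. The off-diagonal terms are then bounded in $L^2(\Gamma\backslash\mathrm{SL}_2(\mathbb R))$, after a Hecke operator has been exchanged with a frequency.

The only ineffective input is Siegel's bound $h_D\gg D^{1/2-\varepsilon}$. The recent exclusion of Landau–Siegel zeros [OA, Ke] makes it effective.

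## 2. Deduction of Theorem 1 from Theorem 3

Give functions on the supersingular invariants the inner product $\sum_s\phi(s)\psi(s)/w_s$. We use the standard theory of Brandt matrices [Gr]. There is a real orthonormal basis consisting of a constant and Hecke eigenfunctions $\phi_f$ for $f\in\mathcal B$, and $\phi_f(s^p)=a_f(p)\phi_f(s)$. The $l$-th Hecke operator has kernel $\frac12r_l(s,s')$, where $r_l(s,s')$ counts isogenies $E_s\to E_{s'}$ of degree $l$. Write
$$\mu=\bar\mu+\sum_fW_f\phi_f.$$

Since $\mu(s^p)=\mu(s)$, we have $W_f=0$ unless $a_f(p)=1$. In that case Gross's formula applies. In the form [CST, Theorem 1.2], which allows $p\mid D$, it gives
$$W_f^2\asymp\sqrt D\,L(\tfrac12,f)L(\tfrac12,f\otimes\chi)/\|f\|^2.$$
Here $\|f\|^2=\int_{\Gamma_0(p)\backslash\mathbb H}|f|^2dx\,dy=p^{1+o(1)}$ (the lower bound is from [HL]). Central values of newforms with trivial character are nonnegative [Guo].

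**Lemma 4.** $\sum_f\phi_f(s)^2L(\frac12,f)\ll\log p$.

*Proof.* We have $L(\frac12,f)=(1+a_f(p))\sum_l a_f(l)l^{-1}e^{-2\pi l/\sqrt p}$. Adding the positive contribution of the constant eigenfunction bounds the sum in the lemma by
$$\sum_l l^{-1}e^{-2\pi l/\sqrt p}\big(r_l(s,s)+r_l(s,s^p)\big).$$

The degree form on $\mathrm{Hom}(E_s,E_{s'})$ has discriminant $p^2$ and rank 2 modulo $p$. So its successive minima satisfy $\lambda_1\ge1$, $\lambda_1\lambda_2\lambda_3\gg\sqrt p$ and $\lambda_1\cdots\lambda_4\gg p$. Hence for $X\ge1$
$$\sum_{l\le X}r_l(s,s')\ll\prod_i(1+\sqrt X/\lambda_i)\ll X+X^2/p.$$
Partial summation finishes the proof. ∎

Cauchy's inequality, Lemma 4 and Siegel's bound now give
$$|\mu(s)/\bar\mu-1|^2\preccurlyeq p\mathcal M/\sqrt D.\tag{1}$$
Parseval's identity gives
$$\frac1p\sum_s|\mu(s)/\bar\mu-1|^2\preccurlyeq D^{-1/2}\sum_fL(\tfrac12,f)L(\tfrac12,f\otimes\chi).\tag{2}$$

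By [PY, Theorem 1], $\sum_fL(\frac12,f\otimes\chi)^3\preccurlyeq rD$. By [KMV], $\sum_fL(\frac12,f)^4\preccurlyeq p$. Hölder's inequality in (1) and (2) then gives the earlier exponents $12$, $10$ and $6$.

When applying Theorem 3 we enlarge $q$ by a factor at most 8, so that $n$ is odd.

For (i), take $q\asymp p$ and $r=1$. For $D\ge p^9$ we get $\mathcal M\preccurlyeq p^{-1/4}D^{5/12}$, and (1) gives the claim.

For (ii), insert Theorem 3 with $r=p$ into (1).

For (iii), take $q\le8$, so that $\mathcal M\preccurlyeq p^{1/6}D^{5/12}$. By Hölder's inequality with exponents $4,\frac85,8$, the sum in (2) is
$$\preccurlyeq p^{1/4}\mathcal M^{5/8}(pD)^{1/8}\preccurlyeq p^{23/48}D^{37/96}.$$
This proves Theorem 1. ∎

## 3. A sum over matrices

In this section all parameters are at most $D^{O(1)}$.

**Lemma 5.** Let $\Psi$ have period $s$, with $|\Psi|\le1$. Let $(s,t)=1$, $L\gg1$ and $R\ge1$.

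(a) If $t\ll L$, and $w$ is supported on $|x|\ll L$ with $w^{(j)}\ll(R/L)^j$, then
$$\sum_{(x,t)=1}\Psi(x)e(\xi\bar x/t)w(x)\preccurlyeq R\sqrt{sL(\xi,t)}+L(\xi,t)/t.$$

(b) If $t$ is odd and squarefree and $I$ is an interval of length $L$, then
$$\sum_{x\in I}\Psi(x)\Big(\frac xt\Big)\preccurlyeq\sqrt{sL}+\sqrt L\,t^{1/4}+Lt^{-1/4}.$$

*Proof.* (a) By Poisson summation the sum equals
$$\frac1{st}\sum_l\widehat\Psi(l\bar t)S(\xi,l\bar s;t)\widehat w(l/st),\qquad\text{where }\sum_{l\bmod s}|\widehat\Psi(l)|^2\le s^2.$$
The term $l=0$ contains a Ramanujan sum and is $\ll L(\xi,t)/t$. Put $H=stR/L\ll sR$. Cauchy's inequality gives
$$\sum_{l\ne0}|\widehat\Psi(l\bar t)|(1+|l|/H)^{-2}\ll s\sqrt{HR}.$$
Now apply Weil's bound to the Kloosterman sums.

(b) This is Heath-Brown's $q$-analogue of van der Corput's method. By Cauchy's inequality over the classes modulo $s$, the square of the sum is at most
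$$s\sum_{|l|\le L/s}\Big|\sum_{x,\,x+ls\in I}\Big(\frac{x(x+ls)}t\Big)\Big|.$$
For $l\neq0$, completion and Weil's bound show that the inner sum is $\preccurlyeq\sqrt{t(l,t)}\,(1+L/t)$. ∎

Let $\mathcal X(n,Q)$ be the set of integer matrices $g=\left(\begin{smallmatrix}\alpha&\beta\\c&d\end{smallmatrix}\right)$ of determinant $n$ with $Q\mid c$. Put $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$$\mathcal G(n,Q)=\langle T\rangle\backslash\{g\in\mathcal X(n,Q):c>0\}.$$
A bottom row $(c,d)$ occurs $\gcd(c,d)$ times in $\mathcal G(n,Q)$ if $\gcd(c,d)\mid n$, and otherwise does not occur.

A *$(C,A,R)$-weight* is a smooth function $V(c,d)$, supported on $c\asymp C$ and $|d|\asymp A$, with $(c\partial_c)^i(d\partial_d)^jV\ll_{i,j}R^{i+j}$.

**Proposition 6.** Let $n,q,Q$ be pairwise coprime, with $Q>1$. Let $0<|k|\le Q$, and write $|k|=k_0k_1$ with $k_0\mid(qQ)^\infty$ and $(k_1,qQ)=1$. Let $\Phi$ be a function on matrices modulo $q$ with $|\Phi|\le1$ and $\Phi(Tg)=e(-k/q)\Phi(g)$. Let $V$ be a $(QB,A,R)$-weight, where $A,B,R\ge1$ and $R\gg n|k|/(qQAB)$. Then
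$$\Sigma=\sum_{g\in\mathcal G(n,Q)}\Phi(g)\,e\Big(\frac{k\alpha}{qc}\Big)V(c,d)$$
satisfies
$$\frac{\Sigma}{k_0R^{3/2}AB}\preccurlyeq q\Big(\frac Q{AB}\Big)^{1/2}+\Big(\frac{qQ}{|k|AB}\Big)^{1/4}+\Big(\frac{q^2}{AB}\Big)^{1/4}+\frac1A+\frac1Q.$$

*Proof.* Write $g=\left(\begin{smallmatrix}n/\delta&qj\\0&\delta\end{smallmatrix}\right)\gamma$ with $\delta\mid n$, $j\bmod\delta$ and $\gamma\in\mathcal G(1,Q)$. Summing over $j$ gives
$$\Sigma=\sum_{\delta\mid(n,k)}\delta\sum_{\gamma\in\mathcal G(1,Q)}\Phi\big(\mathrm{diag}(n/\delta,\delta)\gamma\big)\,e\Big(\frac{nk}{\delta^2}\frac{\alpha}{qc}\Big)V(\delta c,\delta d),\tag{3}$$
where the entries are now those of $\gamma$.

**Case $A>QB$.** Fix $\delta$, and put $\xi=nk/\delta^2$. Fix $c=c_0c_1$, with $c_0\mid q^\infty$ and $(c_1,q)=1$. As a function of $d$, the arithmetic factor in (3) is $e(\xi\overline{qc_0d}/c_1)$ times a function of period $qc_0$. Apply Lemma 5(a) with $L=A/\delta$. Over the multiples $c\ll QB/\delta$ of $Q$ we have
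$$\sum_c\sqrt{c_0(\xi,c_1)}\preccurlyeq k_0B/\delta,\qquad\sum_c(\xi,c_1)/c_1\preccurlyeq k_0/Q.$$
So $\Sigma\preccurlyeq k_0(RB\sqrt{qA}+A/Q)$. This suffices because $A\ge\sqrt{AB}$.

**Case $A<B$.** Use $\alpha/c=\beta/d+1/(cd)$, and absorb $e(\xi/qcd)$ into the weight. This is allowed by the hypothesis on $R$. With $c=Qb$ we have $\beta\equiv-\overline{Qb}\pmod d$. The same argument, with $d$ fixed and $b$ summed, gives $\Sigma\preccurlyeq RA\sqrt{qB}+B$. This also suffices.

**Case $B\le A\le QB$.** There are four steps.

*Step 1: exchanging $n$ and $k_1$.* Now put $\xi=nk/k_1$, and let $\Phi^\sharp(g)=\Phi(\mathrm{diag}(n\bar k_1,1)g)$. Then
$$\Sigma=\sum_{g\in\mathcal G(k_1,Q)}\Phi^\sharp(g)\,e\Big(\frac{\xi\alpha}{qc}\Big)V(c,d),$$
because the right side, expanded in the same way, also equals (3).

Put
$$y=\frac A{QB}\in[Q^{-1},1],\qquad X=\frac{QAB}{k_1},\qquad \Gamma=\Gamma(q)\cap\Gamma_0(Q),\qquad \mathcal X=\mathcal X(k_1,Q).$$
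For $\sigma\in\mathcal X$ let $h_\sigma=k_1^{-1/2}\sigma\,\mathrm{diag}(y^{1/2},y^{-1/2})$, an element of $G=\mathrm{SL}_2(\mathbb R)$. For $h=\left(\begin{smallmatrix}\alpha&\beta\\c&d\end{smallmatrix}\right)\in G$ define
$$\psi(h)=e\Big(\frac{\xi\alpha}{qc}\Big)V\big(c\sqrt{k_1/y},\,d\sqrt{k_1y}\big),\qquad F(h)=\sum_{\gamma\in\langle T^q\rangle\backslash\Gamma}\psi(\gamma h).$$
Then $\psi$ is supported on $c\asymp|d|\asymp\sqrt X$, and
$$|\Sigma|\le\frac1q\sum_{\sigma\in\Gamma\backslash\mathcal X}|F(h_\sigma)|.\tag{4}$$

*Step 2: the norm of $F$.* Use the Haar measure $dx\,dc\,dd$ with $x=\alpha/c$, and unfold $\|F\|^2$. The upper triangular $\gamma$ contribute $O(qX)$. The $\gamma$ with lower left entry $l\ne0$, where $qQ\mid l$, contribute
$$S_l\int_G\psi\Big(\left(\begin{smallmatrix}0&-1/l\\l&0\end{smallmatrix}\right)h\Big)\overline{\psi(h)}\,dh,\qquad S_l=\sum_{\substack{a\in(\mathbb Z/ql)^\times\\a\equiv1\ (q)}}e\Big(\frac{\xi(a+\bar a)}{ql}\Big).$$

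On the support of the integrand, the top row of $h$ is $O(\sqrt X/|l|)$. This forces $|l|\ll X$ and $x\ll1/|l|$, so the integral is $O(X/|l|)$.

Also $S_l=q^{-1}\sum_{j\bmod q}e(-j/q)S(\xi+jl,\xi;ql)$. So Weil's bound gives $S_l\preccurlyeq\sqrt{k_0(n,l)q|l|}$. Summing over $l$,
$$\|F\|^2\preccurlyeq E:=qX\Big(1+\frac{\sqrt{k_0X}}{q^{3/2}Q}\Big).$$

On the support of $\psi$, left-invariant derivatives of $\alpha/c$ are $O(1/X)$, and $|\xi|/(qX)\ll R$. So a left-invariant derivative $\mathcal D\psi$ of order $j$ is $O(R^j)$. It has the same support and the same unipotent equivariance as $\psi$. The same proof therefore gives $\|\mathcal DF\|^2\preccurlyeq R^{2j}E$.

*Step 3: spacing.* Fix a compact neighbourhood $\Omega$ of $1$ in $G$, and put
$$N_\sigma=\#\{\sigma'\in\mathcal X:h_{\sigma'}\in h_\sigma\Omega\Omega^{-1}\}.$$
Apply the Hecke relation $T_{k_1}^2=\sum_{t\mid k_1}t\,T_{k_1^2/t^2}$ for $\Gamma_0(Q)$ to the products $k_1\sigma^{-1}\sigma'$. It gives
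$$\sum_{\sigma\in\Gamma_0(Q)\backslash\mathcal X}N_\sigma\le\sum_{tl=k_1}t\cdot\#\{g\in\mathcal X(l^2,Q):\alpha,d\ll l,\ \beta\ll ly,\ c\ll l/y\}.$$

The matrices with $\beta c=0$ number $\preccurlyeq l$, since $\beta\ll l$ and $c/Q\ll l$. For the others, $\beta c/Q$ is a nonzero integer of size $\ll l^2/Q\le l$, and $\alpha d=l^2+\beta c$ is nonzero modulo $Q$. By the divisor bound these also number $\preccurlyeq l$. Since $[\Gamma_0(Q):\Gamma]\le q^3$,
$$\sum_{\sigma\in\Gamma\backslash\mathcal X}N_\sigma\preccurlyeq q^3k_1.$$

*Step 4: conclusion.* Sobolev's inequality on a ball of radius $\asymp1/R$ gives
$$|F(h)|^2\ll R^3\sum_{\deg\mathcal D\le2}R^{-2\deg\mathcal D}\int_{h\Omega}|\mathcal DF|^2.$$
For each $h\in G$ we have $\sum_{\sigma:\,h\in h_\sigma\Omega}N_\sigma^{-1}\le1$. So $\sum_{\Gamma\backslash\mathcal X}|F(h_\sigma)|^2/N_\sigma\preccurlyeq R^3E$. Cauchy's inequality in (4) now gives
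$$|\Sigma|^2\preccurlyeq qk_1R^3E=R^3q^2QAB\Big(1+\frac{\sqrt{k_0QAB/k_1}}{q^{3/2}Q}\Big).$$
This is covered by the first two terms of the stated bound. ∎

## 4. Proof of Theorem 3

We prove that $\mathcal M\preccurlyeq rq+\sqrt n$. We also prove that $\mathcal M\preccurlyeq\sqrt{n/M}$ whenever $M\ge1$ satisfies
$$n\ge r^2q^3M^5,\qquad n\ge r^2q^2M^6.\tag{5}$$
Taking the largest such $M$ gives the theorem. If there is no such $M$, the minimum in the theorem equals $\sqrt n$.

Note that $n$ is odd, squarefree and coprime to $q$. Factor $\chi=\chi_q\chi_n$.

### 4.1 Positivity

Let $m\nmid pD$ be a prime with $m\ll D$, and put $N=rqm$. For $F\in S_2(\Gamma_0(N))$, let $\Lambda(F)$ be the value at $w=1$ of $\sum_l\chi(l)a_F(l)l^{-w}$. Let
$$P_N=\frac1{4\pi}\sum_F\overline{a_F(1)}\,F,$$
the sum being over an orthonormal basis. We claim that $\Lambda(P_N)\ge0$ and
$$\mathcal M\preccurlyeq N\Lambda(P_N).\tag{6}$$

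The old class of a newform $f$ of level $N_f\mid N$ is spanned by the forms $f_d(z)=d\,f(dz)$ with $d\mid N/N_f$. We have $\Lambda(f_d)=\chi(d)\Lambda(f)$. Also $\Lambda(f)\ge0$, since it equals $L(\frac12,f\otimes\chi)$ up to positive Euler factors.

Each prime $\ell\mid N/N_f$ with $\ell\nmid D$ divides $N$ exactly once, and its Atkin–Lehner involution exchanges $f_d$ and $f_{d\ell}$. On the joint eigenspace of these involutions with signs $\epsilon_\ell$,
$$\Lambda(F)=a_F(1)\Lambda(f)\prod_\ell(1+\epsilon_\ell\chi(\ell)).$$
So in an orthonormal eigenbasis every term of $\Lambda(P_N)$ is nonnegative.

For $f\in\mathcal B$ the only such prime is $m$. The eigenvector $F=f+\chi(m)f_m$ has $a_F(1)=1$, $\Lambda(F)=2L(\frac12,f\otimes\chi)$ and $\|F\|^2\preccurlyeq N$. This proves (6).

### 4.2 A geometric formula

Put $y=D^{-10}$. By Petersson's formula, $P_N$ has coefficients
$$a(l)=\delta_{l,1}-2\pi\sqrt l\sum_{N\mid c}\frac{S(1,l;c)}cJ_1\Big(\frac{4\pi\sqrt l}c\Big).$$
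In particular $\|P_N\|\ll1$. The twist of $P_N$ by $\chi$ is a cusp form of level $ND^2\ll D^5$ and norm $D^{O(1)}$. By the Fricke involution, its integral over the segment $(0,iy]$ is exponentially small. Hence
$$\Lambda(P_N)=\sum_l\chi(l)a(l)l^{-1}e^{-2\pi ly}+O(1).$$

Lipschitz's formula, with symmetric summation over $j$, gives
$$\sum_{j\in\mathbb Z}\Big(e\Big(\frac{-1}{c^2(z+j)}\Big)-1\Big)=-\frac{2\pi^2}{c^2}-\frac{2\pi}c\sum_{l\ge1}l^{-1/2}J_1\Big(\frac{4\pi\sqrt l}c\Big)e(lz).$$
Open the Kloosterman sums and write $\tau(\chi)\chi(l)=\sum_{u\bmod D}\chi(u)e(lu/D)$. The constant term cancels in the sum over $u$. With $z_u=u/D+iy$ we get
$$\Lambda(P_N)=O(1)+\frac1{\tau(\chi)}\sum_{\gamma\in\mathcal G(1,N)}\ \sum_{u\bmod D}\chi(u)\,e\Big(\frac{\alpha_\gamma}{c_\gamma}\Big)\Big(e\Big(\frac{-1}{c_\gamma(c_\gamma z_u+d_\gamma)}\Big)-1\Big),$$
where the sum over $c_\gamma$ is outermost.

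We may truncate smoothly at $c_\gamma\asymp D^{100}$, by Weil's bound in Petersson's formula. For fixed $c_\gamma$, group the terms by the value of $c_\gamma u+Dd_\gamma$. The resulting coefficients are bounded by $D$, have period $c_\gamma D$, and have mean zero. So by partial summation we may also truncate smoothly at $|c_\gamma u+Dd_\gamma|\asymp D^{300}$.

Now change variables to
$$g=\begin{pmatrix}\alpha&\beta\\c&d\end{pmatrix}=\begin{pmatrix}1&0\\0&1/qm\end{pmatrix}\gamma\begin{pmatrix}1&u\\0&D\end{pmatrix}\begin{pmatrix}1&0\\0&m\end{pmatrix}.$$
Then $g\in\mathcal X(n,r)$ and $m\mid\beta$, and $g$ is defined modulo $T^{qm}$ on the left.

For $g$ of determinant $n$, put $\chi_n(g)=\chi_n(u')$ if $(\beta,d)\equiv u'(\alpha,c)\pmod n$ for some $u'$, and $\chi_n(g)=0$ otherwise. Such a $u'$ is unique modulo $n$, because $n$ is squarefree. Then
$$\chi(u)=\chi(m)\chi_q(\alpha\beta)\chi_n(g).$$
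Conversely, suppose $g\in\mathcal X(n,r)$ has $c>0$, $m\mid\beta$ and $\chi_q(\alpha\beta)\chi_n(g)\ne0$. Then $(\alpha,qmc)=1$, so $g$ comes from a unique pair $(\gamma,u)$. Note that $m\nmid d$, so $d\ne0$.

To pass to classes modulo $T$, define
$$K_m(g)=\frac1{\sqrt q}\sum_{\substack{j\bmod qm\\m\mid\beta+jd}}\chi_q\big((\alpha+jc)(\beta+jd)\big)\,e\Big(\frac j{qm}\Big).$$
This vanishes if $m\mid d$. Otherwise it is a complete sum modulo $q$. The two linear factors are not proportional modulo any prime dividing $q$, so Weil's bound gives $K_m(g)\preccurlyeq1$.

Split the sum smoothly into $O(\log^2D)$ boxes $c\asymp rB$, $|d|\asymp A$. For $M<m\le2M$ put
$$Z=\frac n{rqM},\qquad R=1+\frac Z{AB},\qquad\text{so that } AB\ge Z/R.$$
The last factor in the formula for $\Lambda(P_N)$ is $e(\zeta)-1$, where
$$\zeta=\frac{-n}{qmc(d+imcDy)}.$$
We have $\operatorname{Im}\zeta>0$ and $(c\partial_c)^i(d\partial_d)^j\zeta\ll Z/AB$. So on each box this factor is $Z/(RAB)$ times an $(rB,A,R)$-weight $V_m$.

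Let $\mathbb E$ denote the average over any nonempty set of primes $m\in(M,2M]$ not dividing $pD$. Averaging (6) gives
$$\mathcal M\preccurlyeq rqM+\sqrt n\,\max_{A,B}\frac{|\mathbb E\,S_m|}{RAB},\tag{7}$$
where
$$S_m=\chi(m)\sum_{g\in\mathcal G(n,r)}\chi_n(g)K_m(g)\,e\Big(\frac\alpha{qmc}\Big)V_m(c,d).$$

A box contains $\preccurlyeq AB$ classes $g$, so $S_m\preccurlyeq AB$. Using a single prime $m\ll\log D$ gives $\mathcal M\preccurlyeq rq+\sqrt n$.

Now assume (5), which implies $rqM\le\sqrt{n/M}$. By the bound just proved, we may assume that $D$ is large and $M\ge\log^2D$. Average over all primes in $(M,2M]$ not dividing $pD$. There are $\gg M/\log M$ of them. By (7), it remains to prove
$$\mathbb E\,S_m\preccurlyeq RAB/\sqrt M.\tag{8}$$
We may assume $R\le\sqrt M$. From (5),
$$Z\ge rq^2M^4,\qquad Z\ge rqM^5,\qquad Z\ge M^2\sqrt n.\tag{9}$$

### 4.3 Boxes with $A\le M$

Fix $m$ and $d$, and put $\delta=(d,n)$. Then $\chi_n(g)=0$ unless $\delta\mid c$, so write $c=r\delta b$. In that case $\chi_n(g)=\chi_{n/\delta}(cd)\chi_\delta(\alpha\beta)$.

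Use $\alpha/c=\beta/d+n/(cd)$, and absorb $e(n/qmcd)$ into the weight. Up to a sign independent of $b$, the total coefficient of the row $(c,d)$ is $\chi_{n/\delta}(b)\Psi(b)$, where
$$\Psi(b)=\frac1{\sqrt q}\sum_{\substack{t\bmod qd\\ d\mid n+mtc}}\chi_q\chi_\delta\Big(t\cdot\frac{n+mtc}d\Big)\,e\Big(\frac t{qd}\Big).$$
This function has period $q|d|$, which is coprime to $n/\delta$. Also $\Psi\preccurlyeq\delta$, since at most $\delta$ classes $g$ have this bottom row.

Split the range of $b$ into $O(R)$ intervals of length $B/(\delta R)\gg Z/M^3\ge1$. On each of them the weight has bounded variation. Apply Lemma 5(b), and sum over $d$ using $\sum_{|d|\asymp A}(d,n)\preccurlyeq A$. Since $B\ge Z/(RM)$, we obtain
$$\frac{S_m}{AB}\preccurlyeq\sqrt{\frac RB}\,\big(\sqrt{qM}+n^{1/4}\big)+n^{-1/4}\le R\sqrt{\frac MZ}\,\big(\sqrt{qM}+n^{1/4}\big)+n^{-1/4}.$$
By (5) and (9) this is $\ll R/\sqrt M$.

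### 4.4 Boxes with $A>M$

Cauchy's inequality in $g$ removes $\chi_n(g)$ and gives
$$|\mathbb E\,S_m|^2\preccurlyeq AB\;\mathbb E_{m_1}\mathbb E_{m_2}|\Sigma(m_1,m_2)|,$$
where, with $k=m_2-m_1$,
$$\Sigma(m_1,m_2)=\sum_{g\in\mathcal G(n,r)}K_{m_1}(g)\overline{K_{m_2}(g)}\,e\Big(\frac{k\alpha}{qm_1m_2c}\Big)V_{m_1}\overline{V_{m_2}}(c,d).$$
The pairs with $m_1=m_2$ contribute $\preccurlyeq AB/M$ to the average.

Let $m_1\ne m_2$. Only classes with $(d,m_1m_2)=1$ contribute. Each has a representative with $m_1m_2\mid\beta$, unique modulo $T^{m_1m_2}$. For this representative, $K_{m_1}(g)\overline{K_{m_2}(g)}$ depends only on $g\bmod q$, and $T^{m_1m_2}$ multiplies it by $e(-k/q)$. The map
$$g\mapsto\begin{pmatrix}\alpha&\beta/m_1m_2\\m_1m_2c&d\end{pmatrix}$$
identifies these classes with $\mathcal G(n,Q)$, where $Q=rm_1m_2$.

Thus $\Sigma(m_1,m_2)$ is, up to a factor $\preccurlyeq1$, a sum of the type in Proposition 6. The hypothesis on $R$ holds because $n|k|/(qQAB)\ll Z/AB$. Insert $AB\ge Z/R$, $Q\asymp rM^2$ and (9). The five terms in Proposition 6 are then respectively
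$$\ll\frac{R^{1/2}}M,\qquad\frac{R^{1/4}}{(|k|M^3)^{1/4}},\qquad\frac{R^{1/4}}M,\qquad\frac1M,\qquad\frac1M.$$
Since $|k|\le M$, we get $\Sigma(m_1,m_2)\preccurlyeq k_0R^2AB\,(|k|M^3)^{-1/4}$.

Here $k_0\mid(rq)^\infty$, because $(k,m_1m_2)=1$. Hence $\sum_{0<|k|\le M}k_0|k|^{-1/4}\preccurlyeq M^{3/4}$. So the average of $|\Sigma(m_1,m_2)|$ is $\preccurlyeq R^2AB/M$. This proves (8) and Theorem 3. ∎

## 5. Proof of Theorem 2

Let $v$ be the valuation on $\mathbb C_p$ with $v(p)=1$, and let $\mathcal O$ be its valuation ring. Let $W$ be the ring of integers of the unramified quadratic extension $\mathbb Q_{p^2}$. Choose lifts $\beta_s\in W$ of the supersingular invariants, lifting $0$ and $1728$ to themselves. We use two classical results.

**Deligne's theorem** ([Dw, §7]; see also [HMR, Theorem 3.3]). As Fourier series, $j(p\tau)=\varphi(j(\tau))$, where
$$\varphi(x)=x^p+p\,a(x)+\sum_s\sum_{k\ge1}A_{s,k}(x-\beta_s)^{-k}.$$
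Here $a\in\mathbb Z[x]$, $A_{s,k}\in W$ and $v(A_{s,k})\ge\frac{kp+1}{p+1}$. The map $\varphi$ is the quotient by the canonical subgroup.

**The Katz–Lubin theorem** ([Ka, §3], [Bu, Theorem 3.3]). Let $E$ reduce to $E_s$. Its Hasse valuation is $\rho=\min\{1,v(j(E)-\beta_s)/w_s\}$.

* If $\rho<\frac1{p+1}$, the canonical quotient has Hasse valuation $p\rho$.
* If $\frac1{p+1}<\rho<\frac p{p+1}$, the canonical quotient has Hasse valuation $1-\rho$.
* If $\rho\ge\frac p{p+1}$, every $p$-isogenous curve has Hasse valuation $\frac1{p+1}$.

Put $g=H_D\circ\varphi$. Let $\sum_{k\in\mathbb Z}c_{s,k}z^k$ be its Laurent expansion in $z=x-\beta_s$ on the annulus $0<v(z)<\frac p{p+1}$, and set
$$\lambda=\min_{s,\ k\ge1}v(c_{s,-k})\in\mathbb Z\cup\{\infty\}.$$

The function $g$ is a polynomial plus the sum of its principal parts. By the Hecke relation, $p\,H_D(j)|U(p)+g(j)$ is a polynomial in $j$. So $H_D(j)|U(p)$ is a polynomial in $j$ plus
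$$-\frac1p\sum_s\sum_{k\ge1}c_{s,-k}(j-\beta_s)^{-k}.$$
This series vanishes at the cusp. The least valuation of its Fourier coefficients is $\lambda-1$, because a nonzero rational function modulo $p$ has a nonzero expansion at infinity. Therefore
$$\nu=\lambda-1.$$

### 5.1 The lower bound

Put $\theta=1$ if $p$ is inert and $\theta=\frac12$ if $p$ is ramified. The value group of the Hilbert class field at $p$ is $\theta\mathbb Z$. We claim that every root $\alpha$ of $H_D$ reducing to $s$ satisfies
$$v(\alpha-\beta_s)\ge w_s\theta.\tag{10}$$

This is clear for $D=3,4$. Otherwise inertia acts on the Tate module of the CM curve through $\pm1$ [ST, Theorem 6]. So a quadratic twist has good reduction over the completed Hilbert class field. The formulas $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$ then give (10).

Let $0<\rho<\frac1{p+1}$. On the circle $v(z)=w_s\rho$ we have $v(\varphi-\beta_{s^p})=w_sp\rho$. Since $\mu(s^p)=\mu(s)$, (10) gives $v(g)\ge\mu(s)\min(p\rho,\theta)$ on this circle. Hence
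$$v(c_{s,-k})\ge\mu(s)\min(p\rho,\theta)+kw_s\rho.$$
Letting $\rho\to\frac1{p+1}$ gives $\lambda>\kappa\min_s\mu(s)$. This is the lower bound.

### 5.2 The upper bound for inert $p$

Fix $s\ne0,1728$ with $m=\mu(s)\ge1$. By Deligne's theorem,
$$y:=\varphi-\beta_{s^p}=z^p+\frac Az+\sum_{k\ne-1}b_kz^k,\tag{11}$$
where $v(b_k)\ge1$ for $k\ge0$ and $v(b_{-k})\ge\frac{kp+1}{p+1}$ for $k\ge2$. The Katz–Lubin theorem at $v(z)=\frac12$ forces $v(A)=1$.

Choose $\pi$ with $\pi^{p+1}=A$, and put $z=\pi t$ and $Y=t^p+t^{-1}$. Let $\mathcal R$ be the ring of Laurent series $\sum a_kt^k$ with $a_k\in\pi^{|k|}\mathcal O$. Since $p\ge5$, (11) gives $y/\pi^p\in Y+\pi\mathcal R$. Together with (10), this gives
$$\pi^{-pm}g=u\prod_{i=1}^m(Y+\pi\epsilon_i)=:\sum_kg_kt^k,\qquad u\in\mathcal R^\times,\quad\epsilon_i\in\mathcal R.$$
Note that $v(c_{s,k})=v(g_k)+\frac{pm-k}{p+1}$.

Put $K=(p+1)\lceil\log D\rceil$. The coefficient $g_{-m}$ is a unit, so $\lambda\le m$. This suffices if $m<K+p+1$.

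Otherwise, let $h_l$ be the complete symmetric polynomial of degree $l$ in the $\epsilon_i$, and put
$$C=u^{-1}\sum_{0\le l<K}(-\pi)^lh_lY^{K-l}.$$
Then
$$C\cdot\sum_kg_kt^k\equiv Y^{m+K}\pmod{\pi^K}.$$
Modulo $\pi^K$, all exponents of $t$ in $C$ lie in $[-2K,(p+1)K]$.

Some exponent in $[-2K-p-1,-2K)$ occurs in $Y^{m+K}$. Its coefficient is a binomial coefficient, so its valuation is at most $\log_p(m+K)<\log D\le v(\pi^K)$. Hence $v(g_k)\le\log D$ for some $k<0$ with $|k|\ll pK$. It follows that
$$\lambda\le\frac{pm}{p+1}+O(p\log D).$$

### 5.3 The upper bound for ramified $p$

Keep $s$, $m$ and (11). Each root $\alpha$ of $H_D$ reducing to $s^p$ has $v(\alpha-\beta_{s^p})=\frac12$. If not, the corresponding curve $E$ has Hasse valuation 1. Then, with $\mathfrak p$ the prime of $\mathbb Q(\sqrt{-D})$ above $p$, the CM curve $E/E[\mathfrak p]$ has Hasse valuation $\frac1{p+1}$. This contradicts (10).

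So $v(H_D(\beta_{s^p}))=m/2$. Put $\eta=\lambda-m/2$ and
$$f=\frac g{H_D(\beta_{s^p})}=\prod_\alpha\Big(1-\frac y{\alpha-\beta_{s^p}}\Big).$$

On the annulus $\frac14\le v(z)\le\frac34$, the term $A/z$ strictly dominates in (11). So $z\mapsto y$ is an automorphism of this annulus, defined over $\mathbb Q_{p^2}$. Thus $f$ has exactly $m$ zeros $z_i$ there, each of valuation $\frac12$ and lying in a field $\mathbb Q_{p^2}(\alpha)$. That field has value group $\frac12\mathbb Z$. Its residue field is $\mathbb F_{p^2}$, because $\mathfrak p^2$ is principal.

Now put $K=2v(m)+1$ and
$$\Theta(z)=\big(1-(z^2/p)^{K(p^2-1)}\big)^K.$$
Then $v(\Theta(z_i))\ge K/2$. On the inner circle $v(z)=\frac34$ we have $v(\Theta-1)\ge K/2$ and $v(zf'/f)\ge0$, and $df/f$ has residue $-m$.

Let $I$ be the residue of $\Theta\,df/f$ on the outer circle $v(z)=\frac14$. The residue theorem gives $v(I+m)\ge K/2$. So $v(I)=v(m)$.

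On the other hand, split $f=f_++f_-$ into its nonnegative and negative powers of $z$. For $k\ge1$, the coefficient of $z^{-k}$ has valuation at least $\eta$. It also has valuation at least $k/2$, since $v(f)\ge0$ on $v(z)=\frac12$. Averaging these two bounds gives $v(f_-)\ge\eta/2$ on the outer circle.

On that circle $v(f-1)>0$, so $f_+$ is a unit on the disc $v(z)\ge\frac14$. Hence $\Theta\,df_+/f_+$ has residue zero. Moreover $zf'/f-zf_+'/f_+$ has valuation at least $\eta/2$ on the circle, and $v(\Theta)\ge-K^2p^2/2$ there. Therefore
$$v(m)=v(I)\ge\frac{\eta-K^2p^2}2.$$
So $\lambda\le m/2+O(p^2\log^2D)$.

Finally, for $p\ge13$ there is a supersingular $s\ne0,1728$. In the ranges stated in Theorem 2, $\mu(s)\sim\bar\mu$ for all $s$ by §2, and $p^2\log^2D=o(\bar\mu)$. The asymptotic formulas follow. ∎
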